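\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\nd}{\noindent}
\newcommand{\sm}{\setminus}
\newcommand{\zs}{\{0\}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\DK}{DK}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Infinite transitivity in characteristic $p$]
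{On infinite transitivity of flexible affine varieties
in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14R20, Secondary 14G17, 13A50.}

\begin{abstract}
Let $X$ be an affine variety of dimension at least two,
and $\SAut X$ the group generated by the $\Ga$-actions on $X$.
In characteristic zero,
a theorem of Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg
says that three properties are equivalent:
transitivity of $\SAut X$ on the smooth locus,
infinite transitivity on the smooth locus,
and flexibility of $X$.

We determine what becomes of this theorem
in each characteristic $p>0$.
(1) In every dimension $n\ge 2$,
we give smooth flexible affine varieties
whose full automorphism groups are not even $2$-transitive.
(2) We prove that $\SAut X$ is always infinitely transitive
on its open orbit, if it has one,
modulo a canonical equivalence relation
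whose classes are finite of $p$-power cardinality.
In particular, $2$-transitivity implies infinite transitivity.
(3) We give smooth affine varieties without flexible points
on which $\SAut X$ is infinitely transitive.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

We work over an algebraically closed field $k$
of characteristic $p\ge 0$.
Varieties are irreducible and reduced,
and their points are $k$-points.
Let $X$ be an affine variety of dimension $n\ge 2$
with coordinate ring $B$ and smooth locus $X_{\reg}$.
We identify a $\Ga$-action on $X$ with its coaction $E:B\to B[T]$.
For $t\in k$,
the corresponding automorphism of $X$ is written $E_t$.
We set $B^E:=\{ f\in B\mid E(f)=f\}$,
and call $E$ {\it nontrivial} when $B^E\ne B$.
The automorphisms $E_t$, for all $E$ and $t$,
generate a normal subgroup $\SAut X$ of $\Aut X$,
the {\it special automorphism group}.

A group action is $m$-{\it transitive}
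if it is transitive on the $m$-tuples of distinct points,
and {\it infinitely transitive} if this holds for every $m\ge 1$.
A point $x\in X_{\reg}$ is {\it flexible}
if $T_xX$ is spanned by the tangent spaces at $x$
of the $\Ga$-orbits through $x$.
Consider the following conditions.

\smallskip

\nd (T) $\SAut X$ is transitive on $X_{\reg}$.

\nd (I) $\SAut X$ is infinitely transitive on $X_{\reg}$.

\nd (F) $X$ is {\it flexible}, i.e.,
every point of $X_{\reg}$ is flexible.

\smallskip

When $p=0$,
these conditions are equivalent.
This was conjectured in \cite{AKZ},
and proved by
Arzhantsev-Flenner-Kaliman-Kutzschebauch-Zaidenberg
\cite[Theorem 0.1]{AFKKZ}.
More generally,
they showed that $\SAut X$ is infinitely transitive on its open orbit
whenever there is one \cite[Theorem 2.2]{AFKKZ}.
The theory of flexible varieties is built on these results
(see the survey \cite{survey}).

The three conditions make sense for any $p$,
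and $\A^n$ satisfies all of them.
Our subject is the following problem.

\begin{problem}\label{prob:main}
Assume that $p>0$.
Which implications hold among (T), (I) and (F)?
How transitive is $\SAut X$ on an open orbit?
\end{problem}

As noted in \cite[\S 1.1]{AFKKZ},
the basic properties of the orbits of $\SAut X$
do not depend on $p$.
The later arguments of \cite{AFKKZ}, however,
rely on generic smoothness and on locally nilpotent derivations.
For $p>0$,
Danilov-Gizatullin~\cite{DG} found surfaces
whose automorphism groups have an open orbit
and yet fix a smooth point.
These surfaces do not satisfy (T),
so they say nothing about the implications in question.
To our knowledge,
Problem~\ref{prob:main} has remained open.

We solve it by the three results below.
They are stated in terms of the {\it Derksen invariant} $\DK(X)$,
the $k$-subalgebra of $B$ generated by the rings $B^E$
for all nontrivial $\Ga$-actions $E$ on $X$.
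For $x,y\in X$, we write
\begin{equation}\label{eq:sim}
x\sim y\iff f(x)=f(y)\text{ for all }f\in \DK(X).
\end{equation}
This equivalence relation is preserved by $\Aut X$.

\subsection*{1$^\circ$}

Neither (T) nor (F) implies (I),
for any $p>0$ and any $n\ge 2$.
Let $e\ge 1$ and let
$P(z)=\sum_{i=0}^ea_iz^{p^i}\in k[z]$ with $a_e=1$.
We define
\begin{equation}\label{eq:XP}
X_P:=\{ x_1x_2\cdots x_n=P(z)\} \subset \A^{n+1},
\end{equation}
and denote by $\pi :X_P\to \A^n$ the map $(x_1,\ldots ,x_n)$.
Since $P$ is additive,
the group $\Gamma :=\{ c\in k\mid P(c)=0\}$
acts on $X_P$ by $z\mapsto z+c$.

\begin{thm}\label{thm:counter}
Assume that $p>0$ and $n\ge 2$.

\nd{\rm (i)}
We have $\DK(X_P)=k[x_1,\ldots ,x_n]$.

\nd{\rm (ii)}
The action of $\Gamma$ commutes with $\SAut X_P$.

\nd{\rm (iii)}
If $a_0\ne 0$,
then $X_P$ is smooth and flexible,
and $\SAut X_P$ is transitive on $X_P$.
However,
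$\Aut X_P$ permutes the fibers of $\pi$,
each of which has $p^e$ points.
In particular, $\Aut X_P$ is not $2$-transitive on $X_P$.
\end{thm}

As a consequence,
the Gromov-Winkelmann type theorem of
Flenner-Kaliman-Zaidenberg~\cite{FKZ}
also fails for $p>0$ (Corollary~\ref{cor:GW}).

For $n=2$,
the variety $X_P$ is a Danielewski surface,
and the last assertion of (iii) can also be extracted
from the generators of $\Aut X_P$ found by
Makar-Limanov~\cite{ML}.
For $n\ge 3$,
we know of no description of $\Aut X_P$
or of the $\Ga$-actions on $X_P$.
Derksen invariants of hypersurfaces are usually computed
by passing to associated graded rings,
as in Gupta's work~\cite{Gupta} on the cancellation problem.
We use a volume form instead.
It forces $\Gamma$ into the inertia group
of the degree valuation of every $\Ga$-action,
so no classification of the actions is needed.

\subsection*{2$^\circ$}

The relation (\ref{eq:sim})
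is the only obstruction to infinite transitivity,
and its classes are always finite.

\begin{thm}\label{thm:main}
Let $p\ge 0$,
and assume that $\SAut X$ has an open orbit $O$ in $X$.

\nd{\rm (i)}
All $\sim$-classes in $O$ have the same finite cardinality $N$,
which is the separable degree of $k(X)$
over the field of fractions of $\DK(X)$.
It is a power of $p$ if $p>0$, and is $1$ if $p=0$.

\nd{\rm (ii)}
For every $m\ge 1$,
the group $\SAut X$ is transitive on
$$
\{ (x_1,\ldots ,x_m)\in O^m\mid x_i\not\sim x_j\text{ for }i\ne j\} .
$$
\end{thm}

By Theorem~\ref{thm:counter},
every power $p^e$ occurs as $N$ in every dimension $n\ge 2$.
Theorem~\ref{thm:main} yields the following criterion.

\begin{cor}\label{cor:criterion}
In the situation of Theorem~$\ref{thm:main}$,
the conditions below are equivalent.

\nd{\rm (a)} $\SAut X$ is infinitely transitive on $O$.

\nd{\rm (b)} $\Aut X$ is $2$-transitive on $O$.

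\nd{\rm (c)} $\DK(X)$ separates the points of $O$.

\nd{\rm (d)} $k(X)$ is purely inseparable
over the field of fractions of $\DK(X)$.

\nd
They hold if $X$ has two commuting nontrivial $\Ga$-actions
$E$ and $E'$ with $B^E\ne B^{E'}$.
\end{cor}

For instance,
$\SAut (X_P\times \A^1)$ is infinitely transitive when $a_0\ne 0$.

\subsection*{3$^\circ$}

Infinite transitivity does not imply flexibility either.

\begin{thm}\label{thm:nonflex}
Assume that $p>0$.
For each $n\ge 2$,
there exists an affine variety $X$ of dimension $n$
which satisfies {\rm (I)} and has no flexible point.
If $n\ge 3$, then $X$ can be taken to be smooth.
\end{thm}

The implication (F) $\Rightarrow$ (T) is easy
(Remark~\ref{rem:FT}).
Hence, for every $p>0$ and $n\ge 2$,
the only implications between two of the three conditions are
$$
\text{(I)}\Longrightarrow \text{(T)}\Longleftarrow \text{(F)}.
$$
One may also define flexible points
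by the velocity vectors of $\Ga$-actions,
which is a priori more restrictive when $p>0$.
Our proofs show that all the results above
hold for either definition.

\medskip

Section~\ref{sect:prelim} collects the facts about $\Ga$-actions
that we need.
Section~\ref{sect:inertia} contains a criterion for inertia,
from which we derive Theorem~\ref{thm:counter}
in Section~\ref{sect:counter}.
Theorem~\ref{thm:main} and Corollary~\ref{cor:criterion}
are proved in Section~\ref{sect:transitivity},
independently of Sections~\ref{sect:inertia} and \ref{sect:counter}.
Section~\ref{sect:nonflex} treats Theorem~\ref{thm:nonflex},
and Section~\ref{sect:questions} raises some questions.

\section*{Notation and convention}

The letter $X$ always stands for an affine variety
of dimension $n\ge 2$, and $B$ for its coordinate ring.
We assume $p>0$ in Sections~\ref{sect:counter},
\ref{sect:nonflex} and \ref{sect:questions};
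elsewhere $p$ is arbitrary.
The field of fractions of a domain $R$ is $Q(R)$.
Orbits carry the reduced structure.
By the group {\it generated} by a set of $\Ga$-actions,
we mean the group generated by the $E_t$
for $E$ in this set and $t\in k$.

Let $E$ be a $\Ga$-action on $X$.
For $g\in \Aut X$,
the {\it conjugate} $E^g$ is defined by $(E^g)_t=g^{-1}E_tg$.
For $f\in B^E\sm \zs$,
the {\it replica} $fE$ is obtained from $E$
by substituting $fT$ for $T$, so that
\begin{equation*}
(fE)_t(x)=E_{f(x)t}(x)\quad \text{for}\quad x\in X,\ t\in k.
\end{equation*}
Thus, $fE$ fixes $x$ if $f(x)=0$,
and has the same orbit through $x$ as $E$ otherwise.
Finally, we set
$$
F_E(x):=\{ y\in X\mid f(y)=f(x)\text{ for all }f\in B^E\} .
$$
This is a closed subset of $X$,
and $F_{E^g}(x)=g^{-1}F_E(gx)$.

\section{$\Ga$-actions and their orbits}\label{sect:prelim}

We use the local slice theorem in the following form
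(see \cite[\S 1.4]{Miyanishi},
and \cite[Theorem 3.2 and Remark 3.4]{Kuroda} for this formulation).

\begin{thm}\label{thm:slice}
Let $E$ be a nontrivial $\Ga$-action on $X$.
Then, for some $s\in B^E\sm \zs$ and $r\in B$,
the ring $B[1/s]$ is the polynomial ring in $r$ over $B^E[1/s]$.
Moreover,
$\lambda (T):=E(r)-r$ is a nonzero additive polynomial in $B^E[T]$.
\end{thm}

Multiplying $s$ by the leading coefficient of $\lambda (T)$,
we may assume that this coefficient is a unit of $B^E[1/s]$.
Let $U_E$ be the union of the sets $\{ s\ne 0\}$
over all such pairs $(s,r)$.
It is a dense open subset of $X$,
and $U_{E^g}=g^{-1}U_E$.

\begin{rem}\label{rem:slice}
(i) $B^E$ has transcendence degree $n-1\ge 1$ over $k$.

\nd (ii) Let $x\in U_E$,
and choose $(s,r)$ as above with $s(x)\ne 0$.
Then, $r$ maps $F_E(x)$ isomorphically onto $\A^1$.
In this coordinate,
$E_t$ is the translation by $\lambda (t)(x)$,
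which is a nonconstant polynomial in $t$.
Hence, every translation of $F_E(x)$ is induced by some $E_t$.
In particular, $F_E(x)$ is the $E$-orbit of $x$.

\nd (iii) With $K_0:=Q(B^E)$,
the polynomial ring $K_0[r]$ is a localization of $B$.

\nd (iv) Any $\Ga$-orbit other than a point
is a quotient of $\Ga$ by a finite subgroup scheme,
and so is isomorphic to $\A^1$.
\end{rem}

The next lemma goes back to Ramanujam~\cite{Ram}
(cf.~\cite[\S 1.1]{AFKKZ}).
We include the short proof.

\begin{lem}\label{lem:orbit}
Let $H$ be the group generated by a set of $\Ga$-actions
on a variety $V$.
Then, every $H$-orbit is irreducible and open in its closure.
\end{lem}
\begin{proof}
Let $y\in V$.
For a finite sequence $E^{(1)},\ldots ,E^{(l)}$ of the given actions,
the set of the points $E^{(1)}_{t_1}\cdots E^{(l)}_{t_l}(y)$
is irreducible and constructible.
Choose the sequence so that
the closure $Z$ of this set has maximal dimension.
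Adding one more action on the left does not change $Z$,
so $Z$ is $H$-stable.
Hence, $Z$ is the closure of $Hy$.
The orbit $Hy$ contains a nonempty open subset of $Z$,
and is the union of its translates.
\end{proof}

\begin{rem}\label{rem:FT}
Let $x$ be a flexible point of $X$.
By Lemma~\ref{lem:orbit},
its orbit under $\SAut X$ is a locally closed subvariety,
which is smooth by homogeneity.
The tangent space of this orbit at $x$ is $T_xX$,
so the orbit is open.
Since any two open orbits meet, (F) implies (T).
\end{rem}

\section{A criterion for inertia}\label{sect:inertia}

Let $K_0$ be a finitely generated field
of transcendence degree $n-1$ over $k$,
and $K:=K_0(r)$ the rational function field.
We consider the valuation $v:=-\deg_r$ of $K$
with valuation ring $\cO_v$.
Choose a separating transcendence basis
$g_1,\ldots ,g_{n-1}$ of $K_0$ over $k$, and put
$$
\eta_0:=dg_1\wedge \cdots \wedge dg_{n-1}\wedge \frac{dr}{r}.
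$$
For an $n$-form $h\eta_0$ with $h\in K$,
we define $v(h\eta_0):=v(h)$.

\begin{rem}\label{rem:log}
Let $\Lambda \subset \Omega_{K/k}$ be the $\cO_v$-module
generated by $dg_1,\ldots ,dg_{n-1}$ and $dr/r$.
The derivations $\partial /\partial g_i$ and $r\partial /\partial r$
of $K_0[r]$ do not increase the degree.
Hence, $df/f\in \Lambda$ holds for all nonzero $f\in K_0[r]$,
and thus for all $f\in K^*$.
It follows that $df\in \Lambda$ for $f\in \cO_v$.
Therefore, we have $v(\eta )\ge 0$
whenever $\eta$ is a wedge product of $n$ forms of these two kinds.
\end{rem}

Let $L$ be an extension field of $K$,
equipped with a $\Z$-valued extension of $v$
that we again call $v$.
Let $\Theta :K\to L$ be a homomorphism of $k$-algebras.
The result of this section is the following.

\begin{prop}\label{prop:inertia}
Assume that $K=k(\theta_1,\ldots ,\theta_n)$, and that
\begin{equation}\label{eq:hyp}
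v\left( \frac{\Theta (\theta_i)}{\theta_i}-1\right)
>v\left( \frac{d\theta_1}{\theta_1}\wedge \cdots
\wedge \frac{d\theta_n}{\theta_n}\right)
\quad \text{for}\quad i=1,\ldots ,n.
\end{equation}
Then, we have $v(\Theta (f)-f)>0$ for all $f\in \cO_v$.
\end{prop}

The right-hand side of (\ref{eq:hyp}) is the log discrepancy of $v$
with respect to the torus with coordinates $\theta_1,\ldots ,\theta_n$.
We reach $v$ by blowing up its center repeatedly,
following a classical procedure of Zariski
(cf.~\cite[Lemma 2.45]{KM}).
The point is that, at each step,
the order to which $\Theta$ agrees with the identity
drops by no more than the log discrepancy does.

For an integer $c>0$, we set
\begin{align*}
A_c&:=\{ f\in \cO_v\mid v(\Theta (f)-f)\ge c\} ,\\
M_c&:=\{ f\in K^*\mid v(\Theta (f)/f-1)\ge c\} .
\end{align*}

\begin{rem}\label{rem:AM}
(i) $M_c$ is a subgroup of $K^*$,
and $M_c\cap \cO_v\subset A_c$.

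\nd (ii) $A_c$ is a $k$-subalgebra of $\cO_v$,
since $\Theta (fg)-fg=\Theta (f)(\Theta (g)-g)+(\Theta (f)-f)g$.

\nd (iii) If $f\in A_c$ and $v(f)=0$,
then $v(\Theta (f))=0$.
Hence, $1/f$ belongs to $A_c$,
since $\Theta (1/f)-1/f=(f-\Theta (f))/(f\Theta (f))$.
\end{rem}

By a {\it chart},
we mean a tuple $(R;t_1,\ldots ,t_b)$ with $b\ge 0$,
where $R$ is a regular local ring
essentially of finite type over $k$,
dominated by $\cO_v$ and with $Q(R)=K$,
and $t_1,\ldots ,t_b$ is part of
a regular system of parameters $t_1,\ldots ,t_d$ of $R$.
Let $h_1,\ldots ,h_{n-d}\in R$ lift
a separating transcendence basis of the residue field of $R$ over $k$.
Then, the $dt_i$ and $dh_l$ form a basis of $\Omega_{R/k}$.
Their wedge product $\eta_R$ generates $\bigwedge^n\Omega_{R/k}$,
so $v(\eta_R)$ depends only on $R$.
By Remark~\ref{rem:log}, we have
\begin{equation}\label{eq:nonneg}
v(\eta_R)\ge 0
\quad \text{and}\quad
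a:=v\left( \frac{\eta_R}{t_1\cdots t_b}\right) \ge 0.
\end{equation}
We call the chart {\it good} if
\begin{equation}\label{eq:good}
R\subset A_{a+1}\quad \text{and}\quad t_1,\ldots ,t_b\in M_{a+1}.
\end{equation}

\begin{lem}\label{lem:blowup}
Let $(R;t_1,\ldots ,t_b)$ be a good chart with $d:=\dim R\ge 2$.
Then, there exists a good chart whose ring $R'$ satisfies
$v(\eta_{R'})<v(\eta_R)$.
\end{lem}
\begin{proof}
Among $t_1,\ldots ,t_d$,
choose $w:=t_j$ with the least value $\epsilon :=v(w)\ge 1$.
Set $u_i:=t_i/w\in \cO_v$ for $i\ne j$,
and let $R_1$ be the $R$-algebra generated by these elements.
Let $R'$ be the localization of $R_1$
at the prime ideal $\{ f\in R_1\mid v(f)>0\}$.
Since $R$ is regular,
$R_1/wR_1$ is the polynomial ring in the $u_i$
over the residue field of $R$.
Hence, $R'$ is regular,
and $w$ together with those $u_i$ for which $v(u_i)>0$
is part of a regular system of parameters of $R'$.
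We make $R'$ into a chart by selecting
\begin{equation}\label{eq:marks}
w\quad \text{and}\quad
u_i\quad (i\le b,\ i\ne j,\ v(u_i)>0).
\end{equation}

Since $dt_i=u_idw+wdu_i$,
the $n$ forms $dw$, $du_i$ and $dh_l$ generate $\Omega_{R'/k}$,
and their wedge product is $\pm \eta_R/w^{d-1}$.
Thus, we get
$$
v(\eta_{R'})=v(\eta_R)-(d-1)\epsilon <v(\eta_R).
$$
The product of the elements in (\ref{eq:marks})
has the same value as $w\prod_{i\le b,\,i\ne j}u_i$.
The latter is equal to $t_1\cdots t_b/w^{b-1}$,
whether $j\le b$ or $j>b$.
Therefore, the number $a$ of (\ref{eq:nonneg}) for the new chart is
$$
a'=a-(d-1)\epsilon +(b-1)\epsilon =a-(d-b)\epsilon .
$$
Put $c:=a+1$ and $c':=a'+1$.
Then, $0<c'\le c$ by (\ref{eq:nonneg}), and
\begin{equation}\label{eq:drop}
c'\le c-\epsilon \quad \text{if}\quad b<d.
\end{equation}

It remains to verify (\ref{eq:good}) for the new chart.
We observe the following:

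\nd (a) $w\in M_{c'}$.
For $j\le b$, this is contained in (\ref{eq:good}).
For $j>b$,
we have $v(\Theta (w)/w-1)\ge c-\epsilon \ge c'$
by $w\in A_c$ and (\ref{eq:drop}).

\nd (b) If $i\le b$ and $i\ne j$,
then $u_i\in M_{c'}$ by (a) and Remark~\ref{rem:AM} (i).

\nd (c) If $i>b$ and $i\ne j$, then $u_i\in A_{c'}$.
Indeed, $v(\Theta (w))=\epsilon$ by (a), so both terms of
$$
\Theta (u_i)-u_i
=\frac{\Theta (t_i)-t_i}{\Theta (w)}
+u_i\left( \frac{w}{\Theta (w)}-1\right)
$$
have value at least $c'$ by (\ref{eq:drop}) and (a).

By (a) and (b),
the elements in (\ref{eq:marks}) lie in $M_{c'}$.
By (b), (c) and $R\subset A_c\subset A_{c'}$,
Remark~\ref{rem:AM} gives $R_1\subset A_{c'}$,
and then $R'\subset A_{c'}$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:inertia}$]
Let $a\ge 0$ be the right-hand side of (\ref{eq:hyp}).
The assumption says that $\theta_1,\ldots ,\theta_n\in M_{a+1}$.
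It is unaffected if we replace some $\theta_i$ with $1/\theta_i$,
so we may assume that all $\theta_i$ lie in $\cO_v$.
Let $R$ be the localization of $k[\theta_1,\ldots ,\theta_n]$
at the prime ideal of elements of positive value,
and let $t_1,\ldots ,t_b$ be those $\theta_i$ with $v(\theta_i)>0$.
The other $\theta_i$ are units of $R$.
Hence, we obtain a chart
for which the number in (\ref{eq:nonneg}) is $a$.
It is good by Remark~\ref{rem:AM}.

Thanks to (\ref{eq:nonneg}),
we can choose a good chart with $v(\eta_R)$ minimal.
Then, $\dim R\le 1$ by Lemma~\ref{lem:blowup}.
Since $R\subset \cO_v\ne K=Q(R)$,
the ring $R$ is a discrete valuation ring and equals $\cO_v$.
Now, the assertion follows from (\ref{eq:good}).
\end{proof}

\section{Flexible varieties without $2$-transitivity}\label{sect:counter}

Here we prove Theorem~\ref{thm:counter}.
Let $X:=X_P$, $q:=p^e$ and $m_i:=\prod_{j\ne i}x_j$.
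The polynomial $\Phi :=x_1m_1-P(z)$ is irreducible,
since it is linear in $x_1$ with coprime coefficients.
The ring $B$ is free over $k[x_1,\ldots ,x_n]$
with basis $1,z,\ldots ,z^{q-1}$, and
$$
K:=Q(B)=k(z,x_2,\ldots ,x_n).
$$

\begin{example}\label{ex:basic}
For $i=1,\ldots ,n$,
we define $E^{(i)}$ by $x_j\mapsto x_j$ for $j\ne i$ and
$$
z\mapsto z+m_iT,\qquad
x_i\mapsto x_i+\frac{P(m_iT)}{m_i}
=x_i+\sum_{l=0}^ea_lm_i^{p^l-1}T^{p^l}.
$$
By the additivity of $P$,
this is a nontrivial $\Ga$-action on $X$.
Since $n\ge 2$,
each $x_j$ is invariant under some $E^{(i)}$.
Hence, we have $k[x_1,\ldots ,x_n]\subset \DK(X)$.
\end{example}

We consider the $n$-form
$$
\omega :=dz\wedge \frac{dx_2}{x_2}\wedge \cdots \wedge \frac{dx_n}{x_n}
=\frac{dz\wedge dx_2\wedge \cdots \wedge dx_n}
{\partial \Phi /\partial x_1}.
$$
Up to sign,
it is the Poincar\'e residue form of the hypersurface $\Phi =0$.
Hence, it generates $\bigwedge^n\Omega_{X/k}$ on the smooth locus.

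Let $E$ be any nontrivial $\Ga$-action on $X$.
Take $K_0=Q(B^E)$ and $r$ as in Remark~\ref{rem:slice} (iii),
and define $v$ and $\eta_0$ as in Section~\ref{sect:inertia}.

\begin{lem}\label{lem:omega}
We have $v(\omega )=-1$.
\end{lem}
\begin{proof}
The ring $K_0[r]$ is a regular localization of $B$.
Since $k$ is perfect,
$\Spec K_0[r]$ maps into the smooth locus of $X$.
Hence, $\omega$ generates $\bigwedge^n\Omega_{K_0[r]/k}$.
So does $r\eta_0=dg_1\wedge \cdots \wedge dg_{n-1}\wedge dr$.
Thus, $\omega =ur\eta_0$ for some $u\in K_0[r]^*=K_0^*$,
and $v(\omega )=v(r)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:counter}$]
(i) In view of Example~\ref{ex:basic},
we have to show that each $f\in B^E$ lies in $k[x_1,\ldots ,x_n]$.
Let $\tau$ be a new variable,
and extend $v$ to $L:=K(\tau )$ by
$v(\sum_jf_j\tau^j):=\min_jv(f_j)$ for $f_j\in K$.
We define $\Theta :K\to L$ by
$$
\Theta (z)=z+\tau \quad \text{and}\quad
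\Theta (x_i)=x_i\quad \text{for}\quad i=2,\ldots ,n.
$$
By Lemma~\ref{lem:omega}, we have
$$
v\left( \frac{\Theta (z)}{z}-1\right) =-v(z)>-1-v(z)
=v\left( \frac{\omega}{z}\right) .
$$
Hence, (\ref{eq:hyp}) holds for
$(\theta_1,\ldots ,\theta_n):=(z,x_2,\ldots ,x_n)$.
Since $f\in K_0\subset \cO_v$,
Proposition~\ref{prop:inertia} gives
\begin{equation}\label{eq:positive}
v(\Theta (f)-f)>0.
\end{equation}

Write $f=\sum_{i=0}^{q-1}c_iz^i$ with $c_i\in k[x_1,\ldots ,x_n]$.
Since $\Theta (x_1)=x_1+P(\tau )/m_1$,
the element $\Theta (f)-f$ belongs to $K[\tau ]$,
and is congruent modulo $P(\tau )$ to
$$
\rho :=\sum_{i=0}^{q-1}c_i\bigl( (z+\tau )^i-z^i\bigr) \in B[\tau ].
$$
As $\deg_\tau \rho <q$,
this $\rho$ is the remainder of $\Theta (f)-f$
on division by the monic polynomial $P(\tau )\in k[\tau ]$.
Thus, the coefficients of $\rho$ are $k$-linear combinations
of those of $\Theta (f)-f$,
and have positive value by (\ref{eq:positive}).
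On the other hand,
the nonzero elements of $B\subset K_0[r]$ have value at most zero.
Therefore, $\rho =0$.
If $c_i\ne 0$ for some $i\ge 1$,
then for the largest such $i$
the coefficient of $\tau^i$ in $\rho$ is $c_i$, which is absurd.
This proves $f=c_0$.

(ii) Let $\gamma \in \Gamma$,
and let $E$, $K_0$ and $r$ be as above.
By (i), $\gamma$ fixes every element of $B^E$.
Hence, it induces a $K_0$-automorphism $r\mapsto ur+c$ of $K_0[r]$.
Since $\gamma^p$ is the identity, we have $u^p=1$, i.e., $u=1$.
Each $E_t$ also acts on $K_0[r]$ as a translation of $r$
by an element of $K_0$.
Thus, $\gamma$ commutes with $E_t$.

(iii) Since $\partial \Phi /\partial z=-a_0\ne 0$,
the map $\pi$ is \'etale and $X$ is smooth.
At any point of $X$,
the differential of $\pi$ sends the velocity vector of $E^{(i)}$
to $a_0\,\partial /\partial x_i$.
Hence, these $n$ velocity vectors span the tangent space,
and $X$ is flexible.
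By Remark~\ref{rem:FT}, $\SAut X$ is transitive on $X$.

By (i), the $\sim$-classes are the fibers of $\pi$,
so they are permuted by $\Aut X$.
Each of them has $q\ge 2$ points, since $P$ is separable.
Consequently, no automorphism sends two points of one fiber
to two points of different fibers.
\end{proof}

\begin{example}\label{ex:quadric}
Let $p=n=2$ and $P=z^2+z$.
Then, $X_P$ is the variety of the matrices
$\left( \begin{smallmatrix} z&x_1\\ x_2&z+1\end{smallmatrix}\right)$
of trace one and determinant zero,
on which $\SL_2$ acts transitively by conjugation.
So, (I) can fail for an affine homogeneous space of a semisimple group.
\end{example}

When $p=0$,
a smooth flexible variety stays flexible
after the removal of a closed subset of codimension at least two
\cite{FKZ}.
Here, flexibility of a quasi-affine variety is defined as before.
When $p>0$, removing a single point can destroy flexibility.

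\begin{cor}\label{cor:GW}
Assume that $a_0\ne 0$, and let $x\in X_P$.
Then, every $\Ga$-action on $X_P\sm \{ x\}$
fixes the $p^e-1$ points of $\Gamma x\sm \{ x\}$.
In particular, $X_P\sm \{ x\}$ is not flexible.
\end{cor}
\begin{proof}
Since $X_P$ is smooth and $n\ge 2$,
the rings of regular functions on $X_P\sm \{ x\}$
and $\A^1\times (X_P\sm \{ x\})$ are $B$ and $B[T]$.
Hence, the action extends to a $\Ga$-action on $X_P$.
The extension fixes $x$,
and commutes with $\Gamma$ by Theorem~\ref{thm:counter} (ii).
\end{proof}

\section{Infinite transitivity modulo invariants}\label{sect:transitivity}

We prove Theorem~\ref{thm:main}
in the generality of \cite[Theorem 2.2]{AFKKZ}.
As in \cite[\S 2]{AFKKZ},
points are separated by invariants and then moved by replicas.
The new ingredient is Proposition~\ref{prop:classes},
which describes how far such a separation can fail.
No tangent vectors are used.

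\subsection{Saturated sets}

Let $\cE$ be a set of nontrivial $\Ga$-actions on $X$,
and $G$ the group generated by $\cE$.
Following \cite{AFKKZ},
we call $\cE$ {\it saturated}
if $E^g$ and $fE$ belong to $\cE$
for all $E\in \cE$, $g\in G$ and $f\in B^E\sm \zs$.
The set of all nontrivial $\Ga$-actions is saturated,
and generates $\SAut X$.

From now on,
$\cE$ is saturated and $G$ has an open orbit $O$.
Let $D$ be the $k$-algebra generated by the $B^E$ for $E\in \cE$.
We define $\sim$ by (\ref{eq:sim}) with $D$ in place of $\DK(X)$.
This relation is preserved by $G$.
For $x\in O$ and $E\in \cE$, we set
\begin{align*}
C(x)&:=\{ y\in O\mid y\sim x\} ,\\
C_E(x)&:=\{ y\in O\mid gy\in F_E(gx)\text{ for all }g\in G\} .
\end{align*}

\begin{rem}\label{rem:C}
(i) We have $C(x)=\bigcap_{E\in \cE}C_E(x)$ and $C_E(x)\subset F_E(x)$.

\nd (ii) For $g\in G$,
we have $C_{E^g}(x)=C_E(x)$ and $gC_E(x)=C_E(gx)$.

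\nd (iii) Since $O$ meets $U_E$,
each $x\in O$ lies in $U_{E^g}$ for some $g\in G$.

\nd (iv) By Lemma~\ref{lem:orbit},
the orbits of the diagonal action of $G$ on $X^m$ are irreducible.
Hence, if such an orbit meets each of finitely many open sets,
then it meets their intersection.
\end{rem}

\begin{prop}\label{prop:classes}
{\rm (i)} $C_E(x)=C(x)$ holds for all $E\in \cE$ and $x\in O$.

\nd{\rm (ii)}
The sets $C(x)$ have the same finite cardinality $N$.
It is a power of $p$ if $p>0$, and is $1$ if $p=0$.

\nd{\rm (iii)}
$N$ is the separable degree of $Q(B)$ over $Q(D)$.
\end{prop}
\begin{proof}
(i) By Remark~\ref{rem:C} (i),
it is enough to show that $C_E(x)\subset C_{E'}(x)$
for any $E,E'\in \cE$.
Suppose that $y\in C_E(x)\sm C_{E'}(x)$.
Then, the orbit of $(x,y)$ meets the open set
$\{ (x',y')\in X^2\mid y'\notin F_{E'}(x')\}$.
It also meets $X\times U_{E'}$.
By Remark~\ref{rem:C},
we may replace $E$ and $E'$ with conjugates so that
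$$
x\in U_E,\quad y\in U_{E'}\quad \text{and}\quad y\notin F_{E'}(x).
$$
Choose $f\in B^{E'}$ with $f(x)=0$ and $f(y)\ne 0$.
The replica $fE'$ fixes $x$,
so it preserves $C_E(x)$ by Remark~\ref{rem:C} (ii).
Its orbit through $y$ is $F_{E'}(y)$ by Remark~\ref{rem:slice} (ii).
Hence, we obtain
$$
F_{E'}(y)\subset C_E(x)\subset F_E(x).
$$
Both $F_{E'}(y)$ and $F_E(x)$ are closed irreducible curves,
so they are equal.
Thus, $x$ lies in $F_{E'}(y)$,
which contradicts $f(x)\ne f(y)$.

(ii) Since $G$ permutes the sets $C(x)$ transitively,
they have the same cardinality.
Let $E\in \cE$ and $x\in O\cap U_E$.
The line $F_E(x)$ is contained in $O$,
and contains $C(x)$ as a closed subset.
We identify $F_E(x)$ with $k$ by the function $r-r(x)$.
By Remark~\ref{rem:slice} (ii),
the restriction of $\sim$ to this line
is invariant under all translations.
Hence, the class $C(x)$ of the origin is a closed subgroup of $(k,+)$.
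If it is finite, then its order is as claimed.

Suppose that the classes are infinite.
Then, $C(x)=F_E(x)$ holds for all $E\in \cE$ and $x\in O\cap U_E$.
So, each $f\in D$ is constant on the $E$-orbits
of a dense set of points,
and hence belongs to $B^E$.
Since $E$ is arbitrary, $f$ is constant on $O$.
Thus, we get $D=k$, contrary to Remark~\ref{rem:slice} (i).

(iii) The ideal of $B\otimes_kB$
generated by the $f\otimes 1-1\otimes f$ for $f\in D$
is finitely generated,
and so is the field $Q(D)$ over $k$.
Hence, some finitely generated $k$-subalgebra $D_0$ of $D$
defines the same relation as $D$ and satisfies $Q(D_0)=Q(D)$.
The morphism $O\to \Spec D_0$ is dominant,
and all its nonempty fibers have $N$ points.
Therefore, it is generically finite of separable degree $N$.
\end{proof}

\subsection{Stabilizers of finite sets}

For a finite subset $S$ of $O$,
let $H_S$ be the group generated by the actions in $\cE$
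which fix every point of $S$.
It preserves
$$
O_S:=O\sm \bigcup_{x\in S}C(x).
$$

\begin{thm}\label{thm:stabilizer}
The group $H_S$ is transitive on $O_S$.
\end{thm}
\begin{proof}
Let $y\in O_S$, and let $Y$ be the closure of $H_Sy$ in $X$.
By Lemma~\ref{lem:orbit},
$Y$ is irreducible and $H_Sy$ is open in $Y$.
We prove that $Y$ is stable under every $E\in \cE$.
This gives $Y\supset Gy=O$, so that $H_Sy$ is open in $X$.
Since any two open orbits meet, the theorem will follow.

Fix $E\in \cE$.
We say that $g\in G$ is {\it separating}
if $gy\notin F_E(gx)$ for all $x\in S$.
We proceed in three steps.

\nd (a) {\it There exists a separating element.}
For each $x\in S$,
we have $y\notin C_E(x)$ by Proposition~\ref{prop:classes} (i).
Hence, the open condition $gy\notin F_E(gx)$
is satisfied by some $g\in G$.
By Remark~\ref{rem:C} (iv),
applied to the tuple formed by $y$ and the points of $S$,
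one $g$ satisfies all these conditions.

\nd (b) {\it If $g$ is separating, then $Y$ is stable under $E^g$.}
For each $x\in S$,
there exists an invariant of $E^g$ which vanishes at $x$ but not at $y$.
Let $f$ be the product of these invariants.
Then, $fE^g$ belongs to $\cE$ and fixes every point of $S$,
so it preserves $Y$.
Hence, the $E^g$-orbit of each point of $Y\cap \{ f\ne 0\}$ lies in $Y$.
This set contains $y$, so it is dense in $Y$, and (b) follows.

\nd (c) {\it $Y$ is stable under $E$.}
By (a), there exist $E^{(1)},\ldots ,E^{(l)}\in \cE$ such that
$$
g(t):=E^{(1)}_{t_1}\cdots E^{(l)}_{t_l}
$$
is separating for some $t=(t_1,\ldots ,t_l)\in k^l$.
The set of such $t$ is open, and hence dense in $k^l$.
By (b), these $t$ satisfy
$$
g(t)^{-1}E_ug(t)(y')\in Y\quad
\text{for all}\quad u\in k\text{ and }y'\in Y.
$$
This is a closed condition on $t$,
so it also holds for $t=0$.
Since $g(0)$ is the identity, we obtain (c).
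\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Let $\cE$ be the set of all nontrivial $\Ga$-actions on $X$.
Then, (i) is Proposition~\ref{prop:classes} (ii) and (iii).
We prove (ii) by induction on $m$,
the case $m=1$ being trivial.
Take two tuples $(x_1,\ldots ,x_m)$ and $(y_1,\ldots ,y_m)$
of pairwise inequivalent points of $O$.
Since $G$ preserves $\sim$,
we may assume by induction that $x_i=y_i$ for $i<m$.
Then, $x_m$ and $y_m$ lie in $O_S$ for $S:=\{ x_1,\ldots ,x_{m-1}\}$,
and Theorem~\ref{thm:stabilizer} applies.
\end{proof}

The same induction proves (ii) for the group generated by
any saturated set, with $\sim$ defined by $D$.

\subsection{Application}

\begin{proof}[Proof of Corollary~$\ref{cor:criterion}$]
The group $\Aut X$ preserves $O$,
which is the unique open orbit of a normal subgroup.
Obviously, (a) implies (b).
Since $O$ is infinite and the classes are finite,
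$O$ contains two inequivalent points.
If (b) holds,
then any two distinct points of $O$ are therefore inequivalent,
which is (c).
By Theorem~\ref{thm:main} (i),
both (c) and (d) mean that $N=1$.
In this case, Theorem~\ref{thm:main} (ii) is (a).

Now, let $E$ and $E'$ be as in the last assertion.
Together they define an action of $\Ga^2$ on $X$.
Since $B^E\ne B^{E'}$,
the lines $F_E(x)$ and $F_{E'}(x)$ differ
for some $x\in U_E\cap U_{E'}$.
The $\Ga^2$-orbit of this point has dimension two.
Hence, the points with finite stabilizer in $k^2$
form a dense open subset $W$ of $X$.
The orders of these stabilizers are bounded by some integer $\ell$,
because they are finite fibers of the morphism
$\Ga^2\times X\ni (a,x)\mapsto (ax,x)\in X^2$.

Choose distinct one-dimensional subspaces $L_0,\ldots ,L_\ell$ of $k^2$.
They give nontrivial $\Ga$-actions $E^{(0)},\ldots ,E^{(\ell )}$ on $X$.
Take a point $x$ of $O\cap W$ which lies in all $U_{E^{(i)}}$,
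and let $y\sim x$.
By Remark~\ref{rem:slice} (ii),
we can write $y=b_ix$ with $b_i\in L_i$ for each $i$.
The $\ell +1$ elements $b_i$ lie in one coset of the stabilizer of $x$,
so $b_i=b_j$ for some $i\ne j$.
Then, $b_i\in L_i\cap L_j=\zs$, and $y=x$.
Therefore, we have $N=1$.
\end{proof}

\section{Infinite transitivity without flexible points}\label{sect:nonflex}

Theorem~\ref{thm:nonflex} follows from the two propositions below.

\subsection{}
Let $n\ge 3$.
We regard $\mu_p$ as a subgroup scheme of the diagonal torus of $\SL_2$,
and set
$$
V:=\SL_2\times \A^{n-3}\quad \text{and}\quad
X:=(\SL_2/\mu_p)\times \A^{n-3}.
$$
Then, $X$ is an affine variety of dimension $n$.
It is homogeneous under $\SL_2\times \Ga^{n-3}$, and so is smooth.
The quotient map $\nu :V\to X$ is a $\mu_p$-torsor,
and is bijective on points.

\begin{prop}\label{prop:SL2}
$X$ satisfies {\rm (I)} and has no flexible point.
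\end{prop}
\begin{proof}
The group $\SL_2(k)$ is generated by
the upper and lower unipotent subgroups $U^+$ and $U^-$.
Hence, $\SAut X$ is transitive on $X$.
Let $E^{\pm}$ be the $\Ga$-actions given by $U^{\pm}$,
and take $x\in U_{E^+}\cap U_{E^-}$.
If $y\sim x$,
then $y$ lies in $U^+x\cap U^-x$ by Remark~\ref{rem:slice} (ii).
Since $\SL_2(k)$ acts freely on the points of $X$,
this forces $y=x$.
Thus, $N=1$, and (I) holds by Theorem~\ref{thm:main}.

Next, let $x\in X$ be arbitrary,
and let $\widetilde{x}$ be the point of $V$ above $x$.
The differential of $\nu$ at $\widetilde{x}$
kills the tangent line of the fiber $\mu_p$,
so its image is a proper subspace $T'$ of $T_xX$.
By the Kummer sequence,
every $\mu_p$-torsor over $\A^1$ is trivial,
since $\A^1$ has trivial Picard group
and its units are $p$-th powers.
Hence, every morphism $\A^1\to X$ lifts to $V$.
By Remark~\ref{rem:slice} (iv),
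it follows that the tangent space at $x$
of each $\Ga$-orbit through $x$ lies in $T'$.
\end{proof}

\subsection{}
For $n=2$, we take the surface $X:=\{ x_1x_2=z^p\}$,
which is $X_P$ with $P=z^p$.
Its only singular point is the origin.

\begin{prop}\label{prop:cone}
$X$ satisfies {\rm (I)} and has no flexible point.
\end{prop}
\begin{proof}
The map $\pi$ is a bijection from $X_{\reg}$ onto $\A^2\sm \zs$.
The actions of Example~\ref{ex:basic} change $(x_1,x_2)$ into
$(x_1+x_2^{p-1}t^p,x_2)$ and $(x_1,x_2+x_1^{p-1}t^p)$.
Hence, they generate a group which is transitive on $X_{\reg}$.
Since $x_1,x_2\in \DK(X)$ separate points,
(I) holds by Corollary~\ref{cor:criterion}.

A morphism $\A^1\to X_{\reg}$ is given by
$f_1,f_2,h\in k[T]$ with $f_1f_2=h^p$,
where $f_1$ and $f_2$ have no common zero.
If one of $f_1$ and $f_2$ is zero, then the other is constant.
Otherwise, both are $p$-th powers by unique factorization.
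In either case, their derivatives vanish.
By Remark~\ref{rem:slice} (iv),
the tangent spaces of all $\Ga$-orbits in $X_{\reg}$
are thus contained in the line spanned by $\partial /\partial z$.
\end{proof}

\section{Questions}\label{sect:questions}

\subsection{}
The surface in Proposition~\ref{prop:cone} is singular,
which leaves one case undecided among smooth varieties.

\begin{q}
Is a smooth affine surface $X$ flexible
if $\SAut X$ is transitive on $X$?
\end{q}

\subsection{}
In Corollary~\ref{cor:GW},
the removed set is not a union of $\sim$-classes.
For finite sets which are such unions,
Theorem~\ref{thm:stabilizer} shows that transitivity is retained.

\begin{q}
Assume that $\SAut X$ is transitive on $X$.
Let $Z\subset X$ be a closed subset of codimension at least two
which is a union of $\sim$-classes.
Do the $\Ga$-actions fixing every point of $Z$
generate a group which is transitive on $X\sm Z$?
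\end{q}

\subsection{}
By Corollary~\ref{cor:criterion},
a variety with $N>1$ has no action of $\Ga^2$
with a two-dimensional orbit.

\begin{q}
Which affine homogeneous spaces of semisimple groups have $N>1$?
Is there one other than the quadric of Example~\ref{ex:quadric}?
\end{q}

\begin{thebibliography}{99}

\bibitem{survey}
I. Arzhantsev,
Automorphisms of algebraic varieties and infinite transitivity,
arXiv:2212.13616.

\bibitem{AFKKZ}
I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch and M. Zaidenberg,
Flexible varieties and automorphism groups,
Duke Math. J. {\bf 162} (2013), no.~4, 767--823.

\bibitem{AKZ}
I. Arzhantsev, K. Kuyumzhiyan and M. Zaidenberg,
Flag varieties, toric varieties, and suspensions:
three instances of infinite transitivity,
Sb. Math. {\bf 203} (2012), no.~7, 923--949.

\bibitem{DG}
V. I. Danilov and M. H. Gizatullin,
Examples of nonhomogeneous quasihomogeneous surfaces,
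Math. USSR-Izv. {\bf 8} (1974), 43--60.

\bibitem{FKZ}
H. Flenner, S. Kaliman and M. Zaidenberg,
A Gromov-Winkelmann type theorem for flexible varieties,
J. Eur. Math. Soc. {\bf 18} (2016), no.~11, 2483--2510.

\bibitem{Gupta}
N. Gupta,
On Zariski's cancellation problem in positive characteristic,
Adv. Math. {\bf 264} (2014), 296--307.

\bibitem{KM}
J. Koll\'ar and S. Mori,
{\it Birational geometry of algebraic varieties},
Cambridge Tracts in Mathematics, 134,
Cambridge Univ. Press, Cambridge, 1998.

\bibitem{Kuroda}
S. Kuroda,
On exponentiality of automorphisms of $\A^n$ of order $p$
in characteristic $p>0$,
arXiv:2408.02204.

\bibitem{ML}
L. Makar-Limanov,
On groups of automorphisms of a class of surfaces,
Israel J. Math. {\bf 69} (1990), no.~2, 250--256.

\bibitem{Miyanishi}
M. Miyanishi,
{\it Curves on rational and unirational surfaces},
Tata Inst. Fund. Res. Lectures on Math. and Phys., 60, Bombay, 1978.

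\bibitem{Ram}
C. P. Ramanujam,
A note on automorphism groups of algebraic varieties,
Math. Ann. {\bf 156} (1964), 25--33.

\end{thebibliography}
\end{document}
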